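\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\oQ}{\overline{\mathbb Q}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\sX}{\mathscr X}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fp}{\mathfrak p}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}

\title[Galois action in DAHA modules without classification]
{Galois action in rigid DAHA modules\\ without their classification}
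\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cherednik proved that absolute Galois groups act in the rigid
modules of the double affine Hecke algebra of type $A_1$ at roots
of unity. His argument rests on the classification of irreducible
modules and on its extension to finite rings. We give a
self-contained proof that needs neither. One elementary lemma on
Laurent polynomials yields the irreducibility and the rigidity of
all these modules at once, including the non-semisimple and
boundary ones. The resulting action is $p$-adic, and it requires
no central extension of the Galois group.
\end{abstract}

\maketitle
{\tiny\centerline{{\bf MSC} (2020): 20C08, 12F12, 14H30, 11G32}}
\tableofcontents

\setcounter{section}{-1}
\section{\sc Introduction}
An elliptic curve over $K\subset\oQ$ is a double cover of $P^1$
with four branch points. A module of the {\em double affine Hecke
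algebra\,} (DAHA) of type $A_1$ is a representation of the
fundamental group of their complement, so its reductions modulo
$p^m$ define finite covers of $P^1$. The Main Theorem of \cite{Ch}
(Theorem 2.2 there) concerns the {\em rigid\,} modules at roots of
unity. It states that these covers descend to $K$, and that
$G_K=\Gal(\oQ/K)$ acts in their Galois groups through semilinear
transformations of the module. The transformations preserve the
symmetric part and, for the semisimple series, the inner product.

The work in \cite{Ch} lies in the rigidity. It is derived from the
classification of all irreducible modules in
\cite[Sections 2.8--2.9]{Book}, which uses nonsymmetric Macdonald
polynomials and intertwiners. That classification must then be
carried over to finite rings. The three series, their boundary
cases and their variants for $q^{1/2}$ of odd order are examined
separately. From the DAHA theory we will use only the formulas for
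the polynomial representation.

\subsection{\bf Rigidity via dihedral symmetry}
A submodule of the polynomial representation is an ideal $(\psi)$
in the ring of Laurent polynomials in $x$. For reasons of degree,
$\psi$ is an eigenvector of two of the four local monodromies, and
the eigenvalues can be read from its extreme terms. The quadratic
relations then restrict the degree of $\psi$, which gives
irreducibility. Moreover, the ratio of two such polynomials with
the same extreme terms is invariant under $x\mapsto x^{-1}$ and
$x\mapsto q^{1/2}x$. If its degree is less than the order of this
dihedral group, it is constant. This gives rigidity.

\subsection{\bf The results and their sources}
$(i)$ Proposition \ref{RIGID} treats all the modules as one
family, over fields only. The finite rings appear at the very end,
by reduction of a $p$-adic statement.

$(ii)$ Theorem \ref{MAIN} is Cherednik's theorem with two
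additions. The central extension of $G_K$ can be taken trivial,
and the unitarity extends to the non-semisimple series $(\be)$.
Three details in the wording of \cite{Ch} fail if taken literally.
Section \ref{sec:remarks} shows why, and states what holds.

$(iii)$ The use of a common eigenvector to present a module as a
quotient of the polynomial representation is borrowed from
Oblomkov and Stoica \cite{ObS}, where $q$ is not a root of unity.
See also \cite{Hu} for that case. Products like (\ref{fdef})
occur in \cite{Book,ObS,Ch}. Once the irreducibility and the
local multiplicities are known, one could also obtain rigidity
from Katz's criterion \cite{Ka,SV}. We do not use it.

$(iv)$ The passage from rigidity to a Galois action is classical,
and is the one used in \cite{Ch}; see \cite{Bel,Vol}, and
\cite{Si} for $p$-adic local systems. Our base point is a
tangential one in the sense of Deligne \cite{De}. Removing a
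scalar ambiguity by means of the local monodromy is also a known
device; cf.\ the role of a Jordan block of multiplicity one
in \cite{KL}. Here a product of determinants serves this purpose.

\section{\sc Rigid modules}
\subsection{\bf Basic definitions}
Let $a,b\in\oQ$ be roots of unity. We set
$$
u=-ab,\quad t=-a/b,\quad \cO=\Z[a,b],\quad
L=\text{the order of }u,
$$
so that $a^2=ut$. In the usual notation, $a=q^{1/4}t^{1/2}$,
$b=-q^{1/4}t^{-1/2}$ and $u=q^{1/2}$. The elliptic braid group is
$$
\cB_1=\lan A,B,C\mid A^2=B^2=C^2=1\ran .
$$
Put $T=ABC$ and $x=CB$; then $A=Tx$ and $B=x^{-1}C$. By a
{\em module\,} we mean a representation of $\cB_1$ in which
$(T-a)(T-b)=0$. In any module,
\begin{equation}\label{cross}
Cx=x^{-1}C,\qquad Tx=x^{-1}T^{-1}=(ux)^{-1}(T-a-b).
\end{equation}
We write $V^A,V^B,V^C$ for the fixed spaces of the involutions in
a module $V$, and $V^{sym}=\ker(T-a)$.
\smallskip

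{\sf Laurent polynomials.}
The polynomial representation is the module $\sX=\cO[x^{\pm1}]$,
where $x$ acts by multiplication and
\begin{gather}\label{Tdef}
C=\pi,\qquad T=a+\frac{aux^2+b}{ux^2-1}\,(s-1),\\
(\pi\xi)(x)=\xi(1/x),\qquad (s\xi)(x)=\xi\bigl(1/(ux)\bigr).\notag
\end{gather}
These are the formulas of \cite[Section 1.1]{Ch} in the variable
$x=q^{-1/4}X$. Our $T$ is $\tilde T$ there, and our $A,B,C$ are
$\tilde A,\tilde B,\tilde C$ conjugated simultaneously by
$\tilde T$, which gives an isomorphic representation. Note that
$aux^2+b=(u/a)(a^2x^2-1)$.

The {\em twist\,} by $\ve\in\{\pm\}^3$ multiplies $A,B,C$ by the
signs $\ve_1,\ve_2,\ve_3$. The automorphisms
$\varsigma_x,\varsigma_y,\iota$ of \cite{Ch} are the twists by
$(-,-,+)$, $(+,-,-)$, $(-,-,-)$. The substitution $x\mapsto-x$
identifies $\sX$ with $\varsigma_x(\sX)$. Replacing $(a,b)$ by
$(-a,-b)$ twists $\sX$ by $(-,+,+)$.
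\smallskip

{\sf Resonances.}
Call an integer $e>0$ a {\em resonance\,} if
$$
e\text{ is odd and }\,tu^{e}=1,\quad\text{or}\quad
e\text{ is even and }\,tu^{e/2}=-1.
$$
We assume that resonances exist. Let $d$ be the least one, and let
$n=\lfloor d/2\rfloor$. The condition has period $2L$, so
$d\le2L$. If $d$ is even, then $b=au^n$. If $d$ is odd, then
$au^n=\pm1$; at the cost of a twist, we assume that $au^n=1$.
Define
\begin{equation}\label{fdef}
V=\sX/(f),\qquad
f=\begin{cases}
\ x^{-n}\prod_{j=0}^{n-1}(x^2+u^{2j+1-n}),& d=2n,\\[3pt]
\ x^{-n-1}\prod_{j=-n}^{n}(x-u^j),& d=2n+1.
\end{cases}
\end{equation}
Thus $V$ is free of rank $d$ over $\cO$.

Below, $\kk$ is any field over $\cO$ in which $2L\ne0$. The group
generated by $a,b,-1$ consists of $(4L)$th roots of unity, so it
embeds in $\kk^\times$. Hence $L$ and the resonances do not change
when we pass to $\kk$.

\subsection{\bf Submodules}
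For $r\ge0$, consider the following subspaces of $\sX_\kk$:
$$
W_{2r}=\operatorname{span}(x^{-r},\dots,x^r),\qquad
W_{2r+1}=\operatorname{span}(x^{-r-1},\dots,x^r).
$$
The fraction in (\ref{Tdef}) equals $a$ at $x=\infty$ and $-b$ at
$x=0$. Therefore, for $r>0$ and modulo $W_{2r-2}$,
\begin{equation}\label{lead}
T(x^r)\equiv-bu^{-r}x^{-r},\qquad
T(x^{-r})\equiv au^rx^r+(a+b)x^{-r}.
\end{equation}
So $C,T$ preserve $W_{2r}$, and $A,B$ preserve $W_{2r+1}$.

Any submodule of $\sX_\kk$ is an ideal. If it has finite
codimension $e>0$, then it has a unique monic generator
$\psi\in W_e$, and $(\psi)\cap W_e=\kk\psi$. Thus
\begin{equation}\label{window}
W_{e-1}\,\cong\,\sX_\kk/(\psi)\,\cong\,W_e/\kk\psi .
\end{equation}
Let $c$ be the lowest coefficient of $\psi$. The determinant of
$x$ in $\sX_\kk/(\psi)$ is $(-1)^ec$.

\begin{lemma}\label{KEY}
(i) For a submodule $(\psi)$ as above, $c=\pm1$ and
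\begin{align*}
&C\psi=c\,\psi,\quad T\psi=c\,au^r\psi &&\text{if } e=2r,\\
&B\psi=c\,\psi,\quad A\psi=c\,a^{-1}u^{-r}\psi &&\text{if } e=2r+1.
\end{align*}

(ii) Two submodules with the same $e$ and $c$ coincide if $e<2L$.
They also coincide if $e=2L$ and their generators have a common
root.
\end{lemma}

\begin{proof}
The two operators that preserve $W_e$ preserve the line $\kk\psi$.
Their eigenvalues are found from (\ref{lead}) by comparing the
coefficients of $x^r$ or, in the case of $A$, those of $x^{-r-1}$.
Since $c$ is an eigenvalue of an involution, $c=\pm1$.

By (\ref{Tdef}), the two equations in $(i)$ determine the rational
functions $\pi\psi/\psi$ and $s\psi/\psi$. So the ratio $y$ of the
two generators in $(ii)$ is fixed by $\pi$ and $s$. These generate
the group of the $2L$ substitutions $x\mapsto u^jx^{\pm1}$. If $y$
is not constant, then $\deg y=[\kk(x):\kk(y)]\ge2L$. However
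$\deg y\le e$, and a common root makes this inequality strict.
\end{proof}

\subsection{\bf Irreducibility and rigidity}
\begin{proposition}\label{RIGID}
(i) The ideal $(f)$ is a submodule of $\sX$, and $V_\kk$ is
absolutely irreducible.

(ii) The spaces $V_\kk^A,V_\kk^B,V_\kk^C$ have dimension $d-n$,
and $V_\kk^{sym}$ has dimension $n+1$.

(iii) Any irreducible module over $\kk$ of dimension $d$ with the
property (ii) is isomorphic to $V_\kk$.
\end{proposition}

\begin{proof}
$(i)$ Let $d=2n$. Then $Cf=f$, so $sf=f(ux)$. The product
telescopes:
$$
\frac{f(ux)}{f(x)}=u^n\,\frac{x^2+u^{-n-1}}{x^2+u^{n-1}}
=\frac{bux^2+a}{aux^2+b}\,.
$$
Now (\ref{Tdef}) gives $Tf=bf$. Let $d=2n+1$. Then $Bf=-f$, so
\begin{gather*}
s(xf)=-f(ux)=-\frac{ux-a}{u(ax-1)}\,f,\\
(aux^2+b)\,s(xf)=\bigl((a+b)x-ux^2+1\bigr)f .
\end{gather*}
Now (\ref{Tdef}) gives $Af=T(xf)=-f$. By (\ref{cross}), the
conditions $T(x^jf)\in(f)$ for different $j\in\Z$ are equivalent,
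and similarly for $C$. Hence $(f)$ is a submodule in both cases.

Next, $f(-1)\ne0$ in $\kk$. Indeed, for $d=2n$ the relation
$u^{2j+1-n}=-1$ would make $2j+1<d$ a resonance. For $d=2n+1$ the
relation $u^j=-1$ would make $d-2|j|<d$ a resonance.

Let $(\psi)\supset(f)$ be a submodule of codimension $0<e<d$. We
apply Lemma \ref{KEY}$(i)$. If $e$ is odd, then $A^2=1$ gives
$tu^e=1$. If $e=2r$, then $c=1$, because $C\psi=c\psi$ and
$\psi(-1)\ne0$. Hence $au^r\in\{a,b\}$. Since $0<r<L$, we get
$au^r=b$, that is, $tu^r=-1$. In both cases $e$ is a resonance,
contrary to the choice of $d$. This applies to every extension of
$\kk$ as well.
\smallskip

$(ii)$ In $W_{2r}$, the kernels of $C-1$ and $T-a$ consist of the
$\pi$-invariants and the $s$-invariants respectively. Both have
dimension $r+1$. The fixed spaces of $A$ and $B$ in $W_{2r+1}$
also have dimension $r+1$, since by (\ref{lead}) these involutions
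are non-scalar in each plane $W_{2j+1}/W_{2j-1}$ (here $W_{-1}=0$).
Together with (\ref{window}) and the eigenvalues on $f$, this
gives all the dimensions except that of $V_\kk^{sym}$ for $d=2n$.

In that case let $I=(T-a)W_{2n}$, so that $\dim I=n$. For nonzero
$\psi\in W_{2n}$ with $T\psi=b\psi$, we claim that
\begin{equation}\label{root}
\dim\,(W_{2n}/\kk\psi)^{sym}=n+1
\iff\psi\in I\iff\psi(1/a)=0 .
\end{equation}
The first equivalence follows by computing the rank of $T-a$ in
the quotient. By (\ref{Tdef}), all elements of $I$ vanish at
$1/a$. If $a\ne b$, then $\psi\in I$ automatically. If $a=b$, then
$I$ is a hyperplane in the space $W_{2n}^{sym}$, which contains
$1$ and $\psi$. So $I$ is the kernel of the evaluation at $1/a$
in that space. This proves (\ref{root}). Finally $f(1/a)=0$,
because $a^{-2}=-u^{n-1}$.
\smallskip

$(iii)$ Let $V'$ be such a module. Since $(d-n)+(n+1)>d$, it
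contains a vector $v\ne0$ with $Cv=v$ and $Tv=av$. The map
$\sX_\kk\to V'$, $\xi\mapsto\xi(x)v$, commutes with $x$. It
commutes with $C$ and $T$ on the vector $1$, hence on all $x^j$ by
(\ref{cross}). Thus $V'\cong\sX_\kk/(\psi)$ with $e=d$. Property
$(ii)$ determines $\det x=\det C\det B$, so $\psi$ and $f$ have
the same $c$. If $d$ is odd, then $d<2L$. If $d$ is even, then
$T\psi=b\psi$ by Lemma \ref{KEY}$(i)$, and $1/a$ is a common root
of $\psi$ and $f$ by (\ref{root}). Lemma \ref{KEY}$(ii)$ gives
$\psi=f$.
\end{proof}

{\sf Lattices.}
For a prime $p\nmid2L$, let $R=\cO\otimes\Z_p$. It is the product
of the completions $\cO_\fp$ at the primes $\fp$ over $p$, which
are unramified. For $p=0$, let $R=\Q(a,b)$.

\begin{corollary}\label{LATTICE}
Let $V'$ be a module, free over $R$, that satisfies the hypotheses
of Proposition \ref{RIGID}(iii) over each field factor of
$R\otimes\Q$. Then there is an isomorphism $V_R\cong V'$, and it
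is unique up to $R^\times$.
\end{corollary}

\begin{proof}
There is an isomorphism $h$ over $R\otimes\Q$, unique up to
scalars by Schur's lemma. For $p>0$, scale $h$ so that it is
integral and nonzero modulo each $\fp$. Since $V/\fp V$ is
irreducible, $h\bmod\fp$ is injective. So $h$ is invertible
over $R$.
\end{proof}

\subsection{\bf Cherednik's series}\label{sec:list}
In \cite{Ch}, one has $t=u^{2k}$ with $2k\in\Z$. The order $L$ is
$2N$, except for the $\checkmark$-modules, where $L=N$ is odd. The
ring $\cO$ is the ring $\Z_{\ddot q}$ (or its
$\checkmark$-variant) used there. The odd resonances are the odd
$e\equiv-2k\bmod L$. The even ones are the
$e\equiv2N-4k\bmod4N$ if $L=2N$, and there are none if $L$ is odd.
This gives the following table.
$$
\begin{array}{c|l|c|l}
L&\ \text{range of }2k&d&\ \text{type in \cite{Ch}}\\ \hline
2N&\ 0\le2k<N&2N-4k&\ (\al),\ (\al^\bullet)\\
2N&\ -N\le2k<0,\ \text{even}&2N+4|k|&\ (\be),\ (\be^\bullet)\\
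2N&\ -N\le2k<0,\ \text{odd}&2|k|&\ (\ga),\ (\ga^\bullet)\\
N&\ 0<|2k|<N,\ \text{even}&N-2k&\ (\al^\checkmark),\ (\be^\checkmark)\\
N&\ -N<2k<0,\ \text{odd}&2|k|&\ (\ga^\checkmark)\\
N&\ 0<2k<N,\ \text{odd}&2N-2k&\ \text{see Section \ref{sec:remarks}}(c)
\end{array}
$$

Up to twists, the modules of the listed types are given in
\cite{Ch} as quotients $\sX/(\psi)$ of dimension $d$. Let us check
that they are twists of $V$. For odd $d$, the substitution
$x\mapsto-x$ changes the sign of $c$, so Lemma \ref{KEY}$(ii)$
gives $(\psi)=(f(\pm x))$. For even $d$ and $t\ne\pm1$, we have
$d<2L$, and $cb\in\{a,b\}$ forces $c=1$; thus $\psi=f$. The
remaining types $(\al^\bullet)$ and $(\be^\bullet)$ are defined by
$X^N-X^{-N}$ and by its square. These are proportional to
$f=x^N+x^{-N}$ and $f=(x^N+x^{-N})^2$ respectively. By Corollary
\ref{LATTICE}, the choice of an integral form does not matter
over $R$.

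\section{\sc The action of $G_K$}
\subsection{\bf Covers and base points}
Let $\al_0,\dots,\al_3\in P^1(\oQ)$ be distinct points such that
$\al_0$ and the set $\{\al_1,\al_2,\al_3\}$ are defined over $K$.
We write $g(\al_i)=\al_{g(i)}$ for $g\in G_K$. Choose a coordinate
$z$ over $K$ that vanishes at $\al_0$. Let $\Omega$ be the maximal
algebraic extension of $\oQ(z)$ unramified outside the $\al_i$,
and let $\Gamma=\Gal(\Omega/\oQ(z))$.

We use the {\em Riemann Existence Theorem\,} in the following form
\cite[Chapters 6--7]{Se}. Any standard system of loops gives free
generators $\ga_1,\ga_2,\ga_3$ of the profinite group $\Gamma$.
Setting $\ga_0=\ga_1\ga_2\ga_3$, each $\ga_i$ topologically
generates the stabilizer of a place $P_i$ of $\Omega$ over $\al_i$.

Embed $\Omega$ in $\bigcup_j\oQ((z^{1/j}))$ so as to induce the
place $P_0$. The group $G_K$ acts on the coefficients of these
series. It preserves $\Omega$, which is normal over $K(z)$, and so
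$\Gal(\Omega/K(z))=\Gamma\rtimes G_K$. The element $\ga_0$
multiplies each $z^{1/j}$ by a root of unity. Hence
\begin{equation}\label{cyclo}
g\ga_0g^{-1}=\ga_0^M,
\end{equation}
where $M=M(g)\in\widehat\Z^\times$ is the cyclotomic character.

Let $p\nmid2L$ be a prime. If $\cB_1$ has finite image in
$\GL(V)$, we also allow $p=0$, and then no reduction is performed.
Sending $\ga_0,\ga_1,\ga_2,\ga_3$ to $T,A,B,C$ defines a
continuous representation
$$
\rho:\Gamma\to\GL(V_R).
$$
Its images modulo $p^m$ and $\fp^m$ are denoted by $\fB_{(p),m}$
and $\fB_{\fp,m}$. They are the Galois groups of covers
$F^\diamond\to P^1$ and $F\to P^1$.

Let $\si_g$ be the automorphism of $R$ induced by the restriction
of $g$ to $\cO$. It is trivial for $g$ in
$G_K^\circ=\Gal(\oQ/K^\circ)$, where $K^\circ=K(a,b)$. Once a
basis of $V_R$ is chosen, $\si_g$ acts on vectors and matrices
entrywise.

\subsection{\bf Main Theorem}
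By Section \ref{sec:list}, the following statement includes the
boundary modules and the $\checkmark$-modules.

\begin{theorem}\label{MAIN}
(i) The cover $F^\diamond\to P^1$ is defined over $K$, and
$F\to P^1$ is defined over $K^\circ$. Conjugation gives
homomorphisms $G_K\to\operatorname{Aut}(\fB_{(p),m})$ and
$G_K^\circ\to\operatorname{Aut}(\fB_{\fp,m})$.

(ii) There are matrices $h_g\in\GL(V_R)$ for $g\in G_K$ such that
$\phi_g=h_g\si_g$ satisfies
\begin{equation}\label{main}
\phi_g\,\rho(\ga)\,\phi_g^{-1}=\rho(g\ga g^{-1})
\quad\text{for all }\ga\in\Gamma .
\end{equation}
Thus $g$ acts in $\fB_{(p),m}$ as $\si_g$ followed by conjugation
by $h_g$, and $g\in G_K^\circ$ acts in $\fB_{\fp,m}$ as
conjugation by $h_g$.

(iii) They can be chosen so that $g\mapsto\phi_g$ is a
homomorphism. One has $\phi_gT\phi_g^{-1}=T^M$. The maps $\phi_g$
preserve $V^{sym}$ and $\ker(T-b)$ over $R$ and modulo $p^m$, and
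also modulo $\fp^m$ if $g\in G_K^\circ$. If $t\ne-1$, then $T$ is
diagonalizable over $R$, and in an eigenbasis $\si_g(T)=T^M$ and
$h_gTh_g^{-1}=T$.

(iv) Exclude the case of $t=-1$ and even $d$, which is the type
$(\be^\bullet)$. Then $V_R$ has a perfect $\cB_1$-invariant
hermitian form such that
\begin{equation}\label{unitary}
\lan\phi_gv,\phi_gv'\ran=\si_g\lan v,v'\ran
\quad\text{for }g\in G_K,\ v,v'\in V_R ,
\end{equation}
and every invariant form is proportional to it. For $p>0$, the
form can be any perfect invariant hermitian form given in advance.
The basis can then be chosen so that all $h_g$ are unitary and,
if $t\ne-1$, so that $T$ is diagonal.

(v) Let $\rho_\ve$ be the twist of $\rho$ by $\ve$, and put
$(g\ve)_{g(i)}=\ve_i$. Then
\begin{equation}\label{twist}
\phi_g\,\rho_\ve(\ga)\,\phi_g^{-1}=\rho_{g\ve}(g\ga g^{-1}).
\end{equation}
If $G_K$ fixes $\ve$, as it does for $\iota$, then (i)--(iv) hold
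for $\rho_\ve$. In general, they hold with the adjustment that $g$
maps the cover and the group attached to $\ve$ onto those attached
to $g\ve$.
\end{theorem}

The inner product of \cite{Ch} for the types $(\al),(\ga)$ is
invariant and nonzero modulo each $\fp$. So it is perfect by
Proposition \ref{RIGID}$(i)$, and Part $(iv)$ applies to it. The
twist that turns $\rho_\ve$ into $\rho_{g\ve}$ is the correcting
factor $\varsigma_x^{\epsilon'-\epsilon}
\varsigma_y^{\delta'-\delta}$ of \cite[Theorem 2.2$(iv,v)$]{Ch}.

\begin{proof}
{\sf Step 1. The intertwiners.}
Fix $g$ and put $\rho'(\ga)=\si_g^{-1}\bigl(\rho(g\ga g^{-1})\bigr)$.
We check that Corollary \ref{LATTICE} applies to $\rho'$.

For $i=1,2,3$, the element $g\ga_ig^{-1}$ generates the stabilizer
of $gP_i$, which is conjugate in $\Gamma$ to that of $P_{g(i)}$.
So its image under $\rho$ is conjugate to $A$, $B$ or $C$. Thus
$\rho'(\ga_i)$ is an involution with fixed space of rank $d-n$.

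By (\ref{cyclo}), $\rho'(\ga_0)=\si_g^{-1}(T^M)$. Note that
$\si_g(a)=a^M$ and $\si_g(b)=b^M$. If $t\ne-1$, then
$a-b\in R^\times$, so $T$ is diagonalizable and $\rho'(\ga_0)$ is
conjugate to $T$. If $t=-1$, then $a=b$ and $T=a(1+D)$ with
$D^2=0$. Here $\rho'(\ga_0)=a\bigl(1+M\si_g^{-1}(D)\bigr)$, where
$M$ acts through $\Z_p^\times$ (and $D=0$ if $p=0$). This has the
same Jordan form as $T$.

Finally, the $\rho'(\ga_i)$ generate a dense subgroup of
$\si_g^{-1}(\rho(\Gamma))$. So they act irreducibly over each
factor of $R\otimes\Q$.

The corollary gives $h\in\GL(V_R)$ with $h\rho h^{-1}=\rho'$. Then
$\phi=\si_g\circ h$ is a $\si_g$-semilinear automorphism of $V_R$
satisfying (\ref{main}), and it is unique up to $R^\times$. This
proves $(ii)$.

It follows that $G_K$ normalizes $\Delta=\ker(\rho\bmod p^m)$. The
fixed field of $\Delta\rtimes G_K$ is the function field of a
model of $F^\diamond\to P^1$ over $K$. For $g\in G_K^\circ$ the
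map $\phi$ is linear, so the same argument works modulo $\fp^m$.
This proves $(i)$.

By (\ref{cyclo}), $\phi T\phi^{-1}=T^M$, and therefore
$\phi\,(T/a)\,\phi^{-1}=(T/a)^M$. The operators $T/a$ and
$(T/a)^M$ generate the same closed subgroup. Hence $\phi$
preserves the kernel and the image of $T-a$, over $R$ and over the
stated quotients. The same holds for $T-b$. In an eigenbasis
$\si_g(T)=T^M$, so the matrix $\phi\si_g^{-1}$ commutes with $T^M$
and thus with $T$.
\smallskip

{\sf Step 2. Fixing the scalars.}
The pairs $(g,\phi)$ from Step 1 form an extension $\widehat G$ of
$G_K$ by $R^\times$. We will construct a free $R$-module $\ell$ of
rank one with a semilinear action of $\widehat G$, in which
$\nu\in R^\times$ acts as multiplication by $\nu$. The stabilizer
of a basis vector $w\in\ell$ then maps isomorphically onto $G_K$.
This defines the homomorphism $g\mapsto\phi_g$ and completes
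$(iii)$.

We write $V$ for $V_R$ and $\det$ for the top exterior power. For
$d=2n+1$, take
$$
\ell=\det V^{sym}\otimes\bigl(\det\,(T-a)V\bigr)^{-1}.
$$
The scalars act with the exponent $(n+1)-n=1$.

For $d=2n$, let $U$ be the module of $\Gamma$-equivariant maps
$\eta$ from the set of places of $\Omega$ over $\al_1,\al_2,\al_3$
to $V$. The pair $(g,\phi)$ acts in $U$ by
$\eta\mapsto\phi\circ\eta\circ g^{-1}$. Evaluation at
$P_1,P_2,P_3$ identifies $U$ with $V^A\oplus V^B\oplus V^C$. Take
$$
\ell=\det V\otimes\det V^{sym}\otimes(\det U)^{-1}.
$$
The scalars act with the exponent $2n+(n+1)-3n=1$.
\smallskip

{\sf Step 3. The form.}
Complex conjugation on $\cO$ extends to $R$ and commutes with all
$\si_g$. Since $\bar a=a^{-1}$ and $\bar b=b^{-1}$, Corollary
\ref{LATTICE} applies to the conjugate dual of $V$. So $V$ has a
perfect invariant sesquilinear form, and all invariant forms are
its multiples. In particular,
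$\lan\phi_gv,\phi_gv'\ran=\lambda_g\,\si_g\lan v,v'\ran$ for some
$\lambda_g\in R^\times$.

This form induces a perfect form on $\ell$. Indeed, let $t\ne-1$.
For each of $A,B,C,T$, the module $V$ is the orthogonal sum of the
two eigenspaces. This gives perfect forms on $V^{sym}$, on
$(T-a)V$ and on $U$. The last one is
$\sum_i\lan\eta(P_i),\eta'(P_i)\ran$, whose terms depend only on
the $\Gamma$-orbits of the $P_i$. Now let $t=-1$ and $d$ be odd.
Then $T-a$ has rank $n$ over $R\otimes\Q$ and modulo each $\fp$.
So $(T-a)V$ is a direct summand of $V^{sym}$, and it equals
$(V^{sym})^\perp$. Hence the form descends to a perfect form on
$\ell=V^{sym}/(T-a)V$.

Since the exponent in Step 2 is $1$, multiplying the form on $V$
by a scalar multiplies the form on $\ell$ by the same scalar. We
normalize it by $\lan w,w\ran=1$. The invariant form
$\overline{\lan v',v\ran}$ has the same normalization, so our form
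is hermitian. Likewise $\phi_g$ has the same multiplier
$\lambda_g$ on $\ell$ as on $V$. As $\phi_gw=w$, we get
$\lambda_g=1$, which is (\ref{unitary}).

Let $p>0$ and let a perfect invariant hermitian form be given. We
may assume that $\cO\ne\Z$, since otherwise $d=1$ and $h_g=1$. Then
$R$ is an \'etale quadratic algebra over the subring fixed by
conjugation. We use two standard facts about such $p$-adic rings.
Every fixed unit is a norm $\nu\bar\nu$, and every perfect
hermitian form has an orthonormal basis. By the first, we achieve
$\lan w,w\ran=1$ by rescaling $w$ instead of the form. By the
second, $V$ has an orthonormal basis, which for $t\ne-1$ can be
chosen in the two eigenspaces of $T$. In this basis $\si_g$
satisfies (\ref{unitary}), so $h_g$ is unitary. This proves $(iv)$.
\smallskip

{\sf Step 4. The twists.}
View $\ve$ as the character $\ga_i\mapsto\ve_i$ of $\Gamma$. As in
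Step 1, $g\ga_ig^{-1}$ is conjugate to a generator of the
stabilizer of $P_{g(i)}$. Hence $(g\ve)(g\ga g^{-1})=\ve(\ga)$.
Multiplying (\ref{main}) by this sign gives (\ref{twist}). The
maps $\phi_g$, the form and the two eigenspaces of $T$ are
unchanged, and $(v)$ follows.
\end{proof}

{\bf Comment.}
By (\ref{main}), the map $\ga g\mapsto\rho(\ga)\phi_g$ is a
semilinear representation of the whole group $\Gal(\Omega/K(z))$.
An ordinary $K$-rational base point, as used in \cite{Ch}, gives
another section $g\mapsto\delta_gg$ with $\delta_g\in\Gamma$. For
this section the theorem holds with $\rho(\delta_g)\phi_g$ in
place of $\phi_g$, apart from the claims about $T$ and its
eigenspaces. Those are restored by the deck transformation
$\delta_g^{-1}$. This is the normalization in
\cite[Theorem 2.2$(iii)$]{Ch}.

\subsection{\bf Concluding remarks}\label{sec:remarks}
The first three remarks concern the places where the statement in
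\cite{Ch} cannot be read literally.
\smallskip

$(a)$ For a twisted module, the adjustment in $(v)$ applies to the
cover as well as to the group. For instance, let $d=1$ and
$\ve=(-,-,+)$. Then $F^\diamond$ is the double cover branched at
$\al_1,\al_2$. It is not defined over $K$ if $G_K$ moves $\al_3$.
\smallskip

$(b)$ For the types $(\be^\bullet),(\ga^\bullet)$ with $d>1$, the
operator $T$ has nontrivial Jordan blocks modulo $\fp$. So the
relation $\si_g(T)=T^M$ fails whenever $\si_g=1$ and
$M\not\equiv1\bmod p$. The normalization $\phi_gT\phi_g^{-1}=T^M$
and the invariance of $V^{sym}$ do hold, as we proved.
\smallskip

$(c)$ For the last row of the table, \cite[Proposition 1.5]{Ch}
lists a module of dimension $2r=2N-4k$. Theorem 2.1 there assigns
the multiplicities $(r,r)$ to $A,B,C$ and $(r+1,r-1)$ to $T$. No
such module exists. Indeed, taking determinants in $T=ABC$ gives
$tu^r=-1$, whereas $t$ and $u$ have odd order. One can repair this
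entry by changing the dimension to $2N-2k$, or by keeping the
dimension and changing the sign of $t$. Theorem \ref{MAIN} covers
both versions.
\smallskip

$(d)$ The Main Theorem of \cite{Ch} assumes that $\gcd(p,2N)=1$,
but Section 2.1 there also admits $p=2$ for the
$\checkmark$-modules. Our proof extends to this case. Here $d$ is
odd, $2$ is unramified in $\cO$, and $a-b\in R^\times$, because
$t\ne1$ has odd order. So only the injectivity of $h\bmod\fp$ in
Corollary \ref{LATTICE} needs attention.

Lemma \ref{KEY}$(i)$ holds in characteristic $2$. It shows as
before that a quotient of $V/\fp V$ of dimension $0<e<d$ has
$e=2r$ and $tu^r=1$, that is, $r\equiv d\bmod N$. For $d<N$ this
is impossible, and the whole theorem holds. For $d>N$, which is
the non-semisimple case where \cite{Ch} claims no unitarity,
consider the map $h$ of Step 1. If $h\bmod\fp$ were singular, its
image would have even dimension, as a proper quotient of
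$V/\fp V$. After applying $\si_g$, it would also be a proper
nonzero submodule of a reduction of $V$, and so would have odd
dimension. Hence $h$ is invertible, and $(i)$--$(iii)$ hold,
together with their twisted versions.

\end{document}
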